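# Feedback-free variational secure cloud quantum computing with constant photon overhead up to 50% loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** A client who can only measure photons can run a variational quantum algorithm on a remote server while hiding the parameters and the output. If the client sends nothing, secrecy follows from the no-signaling principle alone. However, a silent client cannot ask for a lost photon to be replaced, and the cost of the existing scheme grows exponentially with the number $L$ of parameters. Here we show that, for layered ansatzes, any loss probability below $1/2$ costs only a constant factor in photons. For an $N$-qubit ansatz with $D$ layers of commuting rotations, our protocol uses $O(L+D\log^2L)$ photons and $N+O(\log^2L)$ server qubits. It realizes arbitrary real angles exactly, and the client needs no quantum memory. A second version uses $N+4$ qubits and polylogarithmically many photons per parameter. Both the linear photon count and the threshold are optimal. Above $1/2$, every feedback-free protocol that prepares the trial state needs $e^{\Omega(\sqrt N)}$ photons or repetitions, already for an ansatz with one layer.

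## I. Introduction

Quantum computers are mostly accessed through the cloud, so their users need a way to keep computations private. Blind quantum computation (BQC) provides this with information-theoretic security [1]. In the version of Morimae and Fujii [2], the server sends qubits and the client measures them. Nothing travels back, so the no-signaling principle protects the client even if the measurement device behaves imperfectly.

Variational quantum algorithms (VQAs) are a natural application [3,4]. They optimize the parameters of an ansatz circuit, and those parameters may contain private data. Shingu *et al.* [5] used ancilla-driven quantum computation [6] to hide the parameters and the output of a public $N$-qubit ansatz. Their scheme needs $N+1$ qubits and no message from the client. Its weakness, which they point out, is photon loss. If each photon is lost with probability $p$, a shot with $L$ rotations survives with probability at most $(1-p)^L$.

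Two remedies are known. The first is feedback. Yang *et al.* [7] made the scheme loss tolerant and verifiable with $3N+4$ qubits, by having the client report losses and send encrypted angles. Baranes *et al.* [8] use loss reports to reach a constant expected number of photons per gate. Both give up the no-signaling guarantee. As explained in Ref. [8], loss reports can leak the measurement angles unless the client runs a Bell test or certifies that the detection efficiency is independent of the basis.

The second remedy is coding. Tree codes and related graph codes protect a logical measurement against loss up to $1/2$ [9,10], and tree codes can be generated by few emitters [11]. These codes give each logical measurement its own block of photons. A block of $m$ photons disappears entirely with probability $p^m$, so protecting $L$ gates in this way needs $\Omega(L\log L)$ photons.

This leaves the question of whether a silent client can match the linear cost of the interactive protocols, and up to what loss.

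Here we show that the linear cost is attainable for every $p<1/2$, provided that the layers of the ansatz contain $\Omega(\log^2L)$ rotations on average. This includes hardware-efficient ansatzes and the quantum approximate optimization algorithm at any polynomial depth. The key idea is to let many gates share one block of photons, within which the client switches each gate on or off. The same switches let the client privately move unfinished rotations onto ever fewer wires, so that retries become geometrically cheaper. To our knowledge, this is the first feedback-free blind protocol with constant photon overhead under constant loss. We also prove matching limits on the photon count and on the loss.

Section II describes the switch, and Sec. III fixes the setting. Section IV presents the protocols and their limits, and Sec. V concludes. The longer proofs are in the appendices.

## II. Ancilla-driven rotations with a switch

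### A. Switching a rotation on or off

Let $P$ be a Hermitian Pauli operator on the register, with eigenvalue $(-1)^b$. Up to a global phase, $R_P(\varphi)=e^{-i\varphi P/2}$ multiplies the eigenspace $b$ by $e^{i\varphi b}$. In particular, $R_P(\varphi+\pi)\propto PR_P(\varphi)$.

Take an ancilla in the state $|+_\varphi\rangle=(|0\rangle+e^{i\varphi}|1\rangle)/\sqrt2$ and apply $X^b$ to it, which is a Clifford operation. The basis in which the ancilla is measured then acts as a switch.

- **On.** A $Z$ measurement with result $z$ multiplies the eigenspace $b$ by $e^{i\varphi(b\oplus z)}/\sqrt2$. Thus $z$ is uniform, and the register undergoes $R_P((-1)^z\varphi)$.
- **Off.** An $X$ measurement with result $x$ multiplies the eigenspace $b$ by $(-1)^{xb}$, times a factor independent of $b$. The register undergoes $P^x$, whatever the value of $\varphi$.

Delayed choices of this kind are familiar from fault-tolerant computation [12].

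### B. Sending the ancilla through a lossy channel

We write $\eta=1-p$ and, for $0<p<1/2$,
$$
\gamma=\frac{\ln(1/\eta)}{\ln(\eta/p)} .
$$
Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $p$. The client operates the switch through the parity code [13], possibly with one more level of repetition.

**Lemma 1.** *Let $0<p<1/2$ and $0<\varepsilon\le1/4$. A Clifford circuit can encode a qubit into photons and announced bits so that measuring all photons in $X$, or all in $Z$, measures the qubit in that basis. Except with probability $\varepsilon$, the loss pattern is good, meaning that the result can be computed for either choice. Including the input qubit, the encoder uses either*

- *two stationary qubits and $O(\varepsilon^{-\gamma}\ln^{2+\gamma}(1/\varepsilon))$ photons, or*
- *three stationary qubits and $O(\ln^{2+\gamma}(1/\varepsilon)\ln\ln(1/\varepsilon))$ photons.*

The proof is in Appendix A. Throughout, we regard a lost photon as measured in the client's intended basis, with the result withheld. This is equivalent to tracing it out. A switch with a bad loss pattern therefore still acts as in Sec. II A, although the client may not know its result.

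## III. Variational quantum algorithms over a lossy channel

A VQA estimates Pauli observables in a trial state $U(\vec\theta)|0\rangle^{\otimes N}$ and updates $\vec\theta$ classically. As in Ref. [5], the ansatz is public and is compiled into Clifford gates and rotations. Fixed non-Clifford rotations are counted as parameters. Moving the Clifford gates to the end gives
$$
U(\vec\theta)=V R_{P_L}(\theta_L)\cdots R_{P_1}(\theta_1),\tag{1}
$$
where $V$ is Clifford. We suppose that the rotations form $D$ consecutive layers, and that the $P_i$ within each layer commute. One can always take $D=L$.

In a *feedback-free* protocol, the server sends photonic qubits and classical bits, and the client sends nothing. There is no prior entanglement. Each photon is lost independently with probability $p$, and the client sees which time slots are empty. Classical bits arrive intact. The server's gates, measurements and resets are ideal. Following Ref. [5], we count the photon being emitted as one server qubit.

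In each shot, the client privately accepts or aborts. A protocol is *exact* if every accepted shot leaves the register in the state
$$
F\,U(\vec\theta)|0\rangle^{\otimes N},\tag{2}
$$
where the Pauli operator $F$, called the frame, is known to the client.

To implement $R_P(\theta)$ under a frame $F$, the client aims at the angle $\theta'=\theta$ if $F$ commutes with $P$, and at $\theta'=-\theta$ otherwise. It suffices to reach $\theta'$ modulo $\pi$, since a known multiple of $\pi$ only changes the frame. We call the angle still to be applied, modulo $\pi$, the *residual* $\rho$.

## IV. Loss-tolerant variational secure cloud quantum computing

**Theorem 1.** *Let $0<p<1/2$, $0<\delta\le1/4$ and $\ell=\ln(L/\delta)$. For every ansatz of the form (1), there are exact feedback-free protocols that accept with probability at least $1-\delta$ for all real $\vec\theta$, with the following resources.*

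| | Server qubits | Photons per shot |
|---|---|---|
| (a) | $N+O(\ell^2)$ | $O(L+D\ell^2)$ |
| (b) | $N+4$ | $O(L\,\ell^{3+\gamma}\ln\ell)$ |
| (c) | $N+3$ | $O(L\,(L/\delta)^\gamma\ell^{3+2\gamma})$ |

*The server runs a fixed Clifford circuit with Pauli measurements. The client measures each photon on arrival.*

Part (a) is the main result. We begin with (b) and (c), which are closer to the tree-code approach and introduce the mechanism.

### A. A constant number of ancillary qubits

For each rotation $R_P(\theta)$, the client sets $\rho=\theta'$, and the following attempt is made $K$ times.

1. The server prepares an ancilla and a photon in the state $(|00\rangle+|11\rangle)/\sqrt2$ and sends the photon.
2. The client measures it in the basis $(|0\rangle\pm e^{-i\rho}|1\rangle)/\sqrt2$. The ancilla is left in $|+_\rho\rangle$ or $|+_{\rho+\pi}\rangle$.
3. The server applies $X^b$ to the ancilla and sends the ancilla using Lemma 1.
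4. The client sets the switch on if the photon of step 1 arrived and $\rho\neq0$, and off otherwise. If the loss pattern of the switch is bad, the client aborts.
5. If the switch was on, the new residual is $0$ for $z=0$ and $2\rho$ for $z=1$. Known powers of $P$ are added to the frame.

The client aborts if $\rho\ne0$ after the last attempt. Doubling the angle after a wrong sign is the method of Ref. [14], also used in Ref. [8]. Here the server always supplies all $K$ attempts, and the client turns off those that are lost or no longer needed.

*Proof of Theorem 1(b,c).* Exactness follows from Sec. II A. In particular, a photon lost in step 1 is harmless, because a switch that is off does not depend on the ancilla state. Each attempt finishes an unfinished rotation with probability at least $\eta/2>1/4$. Hence
$$
\Pr[\text{abort}]\le L\left[(1-\eta/2)^K+K\varepsilon\right].\tag{3}
$$
Take $K=\lceil\ln(2L/\delta)/\ln(4/3)\rceil$ and $\varepsilon=\delta/(2LK)$. The two encoders of Lemma 1, together with one flying qubit, give the stated resources. ∎

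For example, let $p=0.1$ and $L=1000$. Direct postselection accepts with probability $0.9^{1000}<2\times10^{-46}$. Protocol (c) with $K=17$ and the code sizes $m=7$, $r=19$ of Appendix A uses about $2.3\times10^6$ photons. By Eqs. (3) and (A1), it accepts with probability above $0.85$.

### B. A constant number of photons per parameter

Two costs in Sec. IV A grow with $L$. Each switch needs a code of growing size, and each rotation is given $K$ attempts although it needs only a constant number on average. The next lemma removes the first cost.

**Lemma 2.** *Let $0<p<1/2$, and let $k\ge16$ be a power of $16$. Fix $k$ public pairs of server qubits, which may overlap, and let the client choose $c\in\{0,1\}^k$. A feedback-free procedure with $O(k)$ photons and ancillas has the following properties.*

1. *For all measurement results, its Kraus operator is a scalar multiple of $\prod_i CZ_i^{c_i}$ times $Z$ operators on some of these qubits. Here $CZ_i$ acts on pair $i$.*
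2. *The client can compute these $Z$ operators, except on a set of loss patterns of probability at most $e^{-k/18}$.*

The proof is in Appendix B. It uses Lemma 1 at constant size inside an algebraic-geometry code. The multiplication property of that code is the one used in secret sharing [15] and for addressable transversal gates [16]. Conjugating the second qubits of the pairs by Hadamard gates gives switchable CNOT gates, with known $Z$ byproducts on controls and known $X$ byproducts on targets.

To remove the second cost, we divide each layer into groups of at most $w=k^2$ rotations, where $k=O(\ell)$. Each group is processed as follows.

1. The server copies the eigenvalue bits $b_i$ of the commuting operators $P_i$ onto $w$ fresh qubits, called wires.
2. At a level with $v>k$ wires, ten rounds of attempts are made. In each round, the client remotely prepares one ancilla per wire, as in Sec. IV A. Switchable CNOT gates couple the wires to these ancillas. The server then measures the ancillas in $Z$ and announces the results.
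3. With high probability, at most $v/8$ rotations are now unfinished. The server offers switchable CNOT gates along a fixed sparse graph to $v/2$ fresh wires. The client turns on a matching that copies each unfinished bit to its own new wire.
4. Steps 2 and 3 are repeated until the level has $k$ wires. At that level, $k$ rounds of attempts are made.
5. The server measures all wires in $X$ and announces the results.

The graph in step 3 is a concentrator [17]: it contains a suitable matching for every small set of wires. The server therefore never needs to know which rotations are unfinished. The level sizes form a geometric series, so a group costs $O(w)$ photons. There are at most $L/w+D$ groups, which gives $O(L+D\ell^2)$ photons in total. Appendix C gives the full proof.

### C. The variational loop and its security

The server announces the ansatz, the observables, and fixed numbers of shots and iterations. In each shot, it runs one of the protocols above, measures the prescribed Pauli observables, and sends the results. The client drops the aborted shots and corrects the signs of the others using $F$. By Eq. (2), the corrected results have exactly the ideal distribution. The client then updates $\vec\theta$ privately.

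As in Ref. [5], we assume that nothing leaks from the client's laboratory. This includes which shots were dropped. Everything the client does is then a local trace-preserving operation, which cannot change the state of any outside system. Thus the view of an arbitrary server is independent of the client's parameters, even if the server controls the channel. The independence of losses is needed only for the acceptance probability.

### D. Limits of feedback-free protocols

Consider the one-layer ansatz $U(\vec\theta)=\bigotimes_{i=1}^N R_Z(\theta_i)H$, for which $L=N$. Let $\vec\theta$ be uniform in $\{0,\pi/2\}^N$. We now allow any server, unlimited classical messages from the server, and arbitrary joint measurements by the client. Let $s$ be the probability that the client accepts and the register passes the projective test for the state (2). For an exact protocol, $s$ is the acceptance probability.

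**Theorem 2.** *Let $\kappa=\cos^2(\pi/8)$. Every feedback-free protocol for this ansatz with $n$ photons per shot satisfies the following bounds.*

1. *For every $p$, $s^2\le2^n\kappa^N$.*
2. *For $p=1/2$, $s\le1/2+\kappa^N$.*
3. *For $1/2<p<1$ and $n\ge N$,*
$$
s\le\exp\left[-\frac{N\ln(p/\eta)}{22\,\ln\!\big(44pn/(\eta N)\big)}\right].\tag{4}
$$

The condition $n\ge N$ can always be met by adding unused photons. The first bound shows that constant success probability needs $\Omega(L)$ photons even without loss. The other two show that Theorem 1 cannot extend to $p\ge1/2$. For $p>1/2$, constant $s$ requires $n=e^{\Omega(N)}$. Postselection does not restore efficiency, because Eq. (4) forces $\max(n,1/s)=e^{\Omega(\sqrt N)}$.

The value $1/2$ is suggested by no-cloning [9,18]. That argument alone does not exclude a polynomially small success probability, which would suffice for a VQA. Our proof in Appendix D starts from the overlap estimate of the monogamy-of-entanglement game [19]. It then averages over loss patterns spectrally, as in the recent strong converses for quantum and private communication [20,21]. The task here differs from those, since the client only has to learn a classical frame. Our last step is an analytic continuation, which gives a dependence on $n$ that is tight up to constants.

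Theorem 2 concerns protocols that prepare the trial state, as that of Ref. [5] does. For a client restricted to $X$ and $Z$ measurements, the same threshold applies to every method of estimating expectation values, unless $\mathrm{BQP}\subseteq\mathrm{P/poly}$ (Appendix E).

## V. Conclusion

We have shown that a silent client can delegate a layered variational circuit with a constant number of photons per parameter at any loss below $1/2$. This matches the scaling of the interactive protocols while keeping the no-signaling security of Ref. [5]. Neither the linear scaling nor the threshold can be improved for protocols that prepare the trial state.

Our results concern loss only. They assume ideal server operations and do not verify the server, as the interactive protocols of Refs. [7,22] do. The constants in Theorem 1(a) are very large, so version (c) is the relevant one at small sizes, and its extra gates would add noise on present devices. It remains open whether the term $D\ell^2$ can be removed for deep, narrow circuits, and whether fewer than $N+3$ qubits suffice.

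## Appendix A: Encoding of one switch

A *$Z$ repetition* copies the computational-basis value of a qubit onto fresh qubits, one at a time. Each copy is sent, or passed to an inner encoder, before the next is made. The original is then measured in $X$, and the result $o$ is announced. The resulting map is $|y\rangle\mapsto(-1)^{oy}|y\cdots y\rangle/\sqrt2$.

Measuring all copies in $Z$ therefore measures $Z$, and any one copy gives the result. Measuring all copies in $X$ measures $X$, and the result is the parity of $o$ and all the outcomes. An *$X$ repetition* is the Hadamard conjugate of this map, with the roles of the two bases exchanged. Each level of a concatenation needs one stationary qubit.

Consider an $X$ repetition into $r$ blocks, each of which is a $Z$ repetition into $m$ photons. The probabilities that the $X$ and $Z$ results are unavailable satisfy
$$
e_X=(1-\eta^m)^r,\qquad e_Z\le rp^m.\tag{A1}
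$$
Given targets $\varepsilon_X\le1/e$ and $\varepsilon_Z\le1/2$, put
$$
\Lambda=\ln\frac1{\varepsilon_X},\qquad
m=\left\lceil\frac{\ln(2\Lambda/\varepsilon_Z)}{\ln(\eta/p)}\right\rceil,\qquad
r=\lceil\Lambda\eta^{-m}\rceil .
$$
Then $e_X\le e^{-\Lambda}=\varepsilon_X$ and $e_Z\le2\Lambda(p/\eta)^m\le\varepsilon_Z$. Moreover, $r\le4\Lambda(2\Lambda/\varepsilon_Z)^\gamma$.

The first encoder of Lemma 1 takes $\varepsilon_X=\varepsilon_Z=\varepsilon/2$ and uses $mr$ photons.

The second adds an outer $Z$ repetition with $t=\lceil\log_2(2/\varepsilon)\rceil$ copies. Each copy is encoded with $\varepsilon_X=\varepsilon/(2t)$ and $\varepsilon_Z=1/2$. The $Z$ result is then unavailable with probability at most $2^{-t}\le\varepsilon/2$, and the $X$ result with probability at most $t\varepsilon_X=\varepsilon/2$. Here $t=O(\Lambda)$, $m=O(\ln\Lambda)$ and $r=O(\Lambda^{1+\gamma})$, with $\Lambda=O(\ln(1/\varepsilon))$. The photon count $tmr$ is as stated. ∎

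## Appendix B: Many switchable gates in one block

### 1. The classical code

We use the following theorem of Garcia and Stichtenoth [23]. For every prime power $q$ and every $i\ge1$, there is a function field over $\mathbb F_{q^2}$ with genus below $q^i$ and at least $(q-1)q^i$ rational places. The associated codes can be constructed in polynomial time [24].

Take $q=16$ and $k=16^i$. Among the $15k$ rational places, choose distinct places $Q$, $\alpha_1,\dots,\alpha_k$ and $\beta_1,\dots,\beta_{8k+1}$. Let $\mathcal V_m$ be the space of functions whose only pole is at $Q$ and has order at most $m$. We need two standard properties.

*Interpolation.* A function in $\mathcal V_{4k}$ can take arbitrary values at any $t\le2k$ of the places $\alpha_i,\beta_j$. Indeed, $4k-t$ exceeds twice the genus. By the Riemann–Roch theorem, requiring zeros at these $t$ places lowers the dimension by exactly $t$.

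*Multiplication.* A nonzero function in $\mathcal V_{8k}$ has at most $8k$ zeros. The values at the $\beta_j$ therefore determine any function in $\mathcal V_{8k}$ linearly. Hence there are constants $\lambda_{ij}\in\mathbb F_{256}$ such that
$$
f(\alpha_i)g(\alpha_i)=\sum_j\lambda_{ij}f(\beta_j)g(\beta_j)
\qquad\text{for all }f,g\in\mathcal V_{4k}.\tag{B1}
$$

Fix a binary basis of $\mathbb F_{256}$, and identify $f\in\mathcal V_{4k}$ with the bit string $(f(\beta_j))_j$. Also fix an $\mathbb F_2$-linear map $\tau:\mathbb F_{256}\to\mathbb F_2$ with $\tau(1)=1$. For $x\in\{0,1\}^k$, define
$$
C_x=\{f\in\mathcal V_{4k}: f(\alpha_i)=x_i\text{ for all }i\}.
$$
If $f_i$ is any function in $\mathcal V_{4k}$ with $f_i(\alpha_{i'})=\delta_{ii'}$, then $C_x=\sum_ix_if_i+C_0$.

### 2. Proof of Lemma 2

Let $x_i,y_i$ be the computational-basis values of pair $i$. Controlled on these values, the server prepares $16(8k+1)$ ancillas in the state proportional to
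$$
\sum_{f\in C_x}\sum_{g\in C_y}|f\rangle|g\rangle .
$$
By linearity, this needs only Hadamard and CNOT gates.

The client computes $\mu_j=\sum_ic_i\lambda_{ij}$. At each position $j$, we want to apply the phase
$$
(-1)^{\tau(\mu_jf(\beta_j)g(\beta_j))}.\tag{B2}
$$
The exponent is a binary bilinear form in two strings of eight bits. Thus (B2) is a product of $64$ phases $(-1)^{\chi aa'}$, where $a,a'$ are bits held by the server and the bit $\chi$ is known to the client.

To apply one such phase, the server uses three switches with ancillas $|+_{\pi/2}\rangle$, for the bits $b=a$, $b=a'$ and $b=a\oplus a'$. The client turns all three on if $\chi=1$ and off if $\chi=0$. By Sec. II A, a switch with result $o$ applies $i^{\chi b}(-1)^{ob}$, up to a scalar. Since
$$
i^{\,a+a'+(a\oplus a')}=(-1)^{aa'+a+a'},
$$
we obtain the desired phase up to $Z$ operators.

Each position thus uses $192$ switches, which we send by Lemma 1 with $\varepsilon=10^{-4}$. This takes a constant number of photons per position. Call a position bad if any of its switches has a bad loss pattern. The phase (B2) is applied at every position, and the accompanying $Z$ operators are known at every position that is not bad. By Eq. (B1), the phases (B2) multiply to $(-1)^{\sum_ic_ix_iy_i}$.

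Finally, the server measures the ancillas in $X$ and announces the results. Let $\sigma,\sigma'$ be the binary sums of these results and the $Z$ byproducts, on $f$ and on $g$ respectively. The amplitude of $|x,y\rangle$ has been multiplied by a constant times
$$
(-1)^{\sum_ic_ix_iy_i}\sum_{f\in C_x}(-1)^{\sigma\cdot f}\sum_{g\in C_y}(-1)^{\sigma'\cdot g}.
$$
This vanishes for all $x,y$ unless $\sigma$ and $\sigma'$ are orthogonal to $C_0$. In that case, it is a constant times
$$
(-1)^{\sum_i\left[c_ix_iy_i+(\sigma\cdot f_i)x_i+(\sigma'\cdot f_i)y_i\right]},
$$
for any choice of the $f_i$. This proves property 1.

If at most $k$ positions are bad, interpolation lets the client choose every $f_i$ to vanish at all of them. Then $\sigma\cdot f_i$ and $\sigma'\cdot f_i$ involve only known bits. There are at most $9k$ positions, each independently bad with probability below $0.02$, so the mean number of bad positions is below $k/2$. By Hoeffding's inequality, more than $k$ are bad with probability at most $\exp[-2(k/2)^2/(9k)]=e^{-k/18}$. ∎

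## Appendix C: Proof of Theorem 1(a)

Let $k$ be the smallest power of $16$ with $33kLe^{-k/128}\le\delta$, so that $k=O(\ell)$. Put $w=k^2$. The levels have $v=w,w/2,\dots,k$ wires, all initialized to $|0\rangle$. Switchable gates are applied by Lemma 2 in blocks of $k$.

### 1. The graphs

For each $v>k$, we need a bipartite graph from $v$ old wires to $v/2$ new wires, with at most $5v$ edges, in which every set of at most $v/8$ old wires can be matched.

Let each old wire choose five neighbors independently and uniformly. By Hall's theorem, failure requires that some $t\le v/8$ old wires have all their neighbors among $t$ new wires. For a given $t$, this has probability at most
$$
\binom vt\binom{v/2}t\left(\frac{2t}v\right)^{5t}
\le\left[2e^2\left(\frac{2t}v\right)^3\right]^t<4^{-t}.
$$
The sum over $t\ge1$ is below $1$, so such a graph exists. We fix one for each level as part of the public protocol.

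### 2. Exactness

We first analyze a client who is told the byproducts of every block. The real client behaves identically until the first block with more than $k$ bad positions, and aborts there.

Consider one group, and label the joint eigenspaces of its operators $P_i$ by $\vec b$. The following invariant holds after step 1 of Sec. IV B.

- Apart from a factor independent of $\vec b$, the eigenspace $\vec b$ has been multiplied by $\exp(i\sum_i\vartheta_ib_i)$, with angles $\vartheta_i$ known to the client.
- Each wire holds a known constant or $b_i\oplus e$, with $i$ and $e$ known.
- Each index with nonzero residual $\rho_i=\theta_i'-\vartheta_i \bmod\pi$ is assigned its own wire in the current level, which holds $b_i$ up to a known constant.

In a round of attempts, the client measures the photon belonging to the wire of an unfinished index $i$ at the angle $\rho_i$. The corresponding CNOT gate is turned on if that photon arrives. All other CNOT gates are turned off, and the remaining photons of the Bell pairs are measured in any fixed basis.

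An ancilla whose gate is off is uncoupled from the wires, so measuring it contributes a factor independent of $\vec b$. An ancilla whose gate is on contributes
$$
\frac1{\sqrt2}\,e^{i\varphi(b_i\oplus e\oplus a\oplus z)},\qquad\varphi\in\{\rho_i,\rho_i+\pi\},
$$
where $a$ is its known $X$ byproduct and $z$ is the announced result. This adds $(-1)^{e+a+z}\varphi$ to $\vartheta_i$. The modulus is constant, so the bits $z$ are uniform and independent given the past. The $Z$ byproducts on the wires change the $\vartheta_i$ by known multiples of $\pi$. Thus the invariant is preserved.

In step 3, the client aborts if more than $v/8$ indices are unfinished. Otherwise, the client turns on a matching for their wires. Each new wire is then the target of at most one active CNOT gate and a known $X$ byproduct, so the invariant is again preserved.

The client also aborts if any residual is nonzero after step 4. Otherwise, the $X$ measurements of step 5 remove the wires and change the $\vartheta_i$ by known multiples of $\pi$. The register has then undergone $\prod_iR_{P_i}(\theta_i')$ up to a known Pauli operator. After all groups and the Clifford gate $V$, its state is (2).

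### 3. Resources and acceptance probability

A level with $v>k$ wires uses $10v/k$ blocks for attempts and $5v/k$ blocks for copying. The last level uses $k$ blocks. Since the level sizes sum to less than $2w$, a group uses at most $31k$ blocks and $21w$ Bell pairs. This amounts to $O(w)$ photons and $O(w)$ ancillas, and the ancillas are reused between groups. With at most $L/w+D$ groups, we obtain the resources in Theorem 1(a).

In each round, the photon of an unfinished index arrives and the sign is correct with probability $\eta/2>1/4$, independently across indices. An index therefore survives ten rounds with probability at most $(3/4)^{10}<1/16$. By Hoeffding's inequality, more than $v/8$ indices survive with probability at most $e^{-v/128}$. At the last level, some index survives with probability at most $k(3/4)^k$.

Including block failures, a group causes an abort with probability at most
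$$
31ke^{-k/18}+(\log_2k)\,e^{-k/128}+k(3/4)^k\le33ke^{-k/128}.
$$
There are at most $L$ groups, so the total is at most $\delta$. ∎

## Appendix D: Proof of Theorem 2

### 1. Overlap of two strategies

The server receives nothing, so its action amounts to preparing a state of the register, the photons and a classical message, independently of $\vec\theta$. Since $s$ is linear in this state, we may fix the message and take a pure state $|\Psi\rangle$.

For every frame, the state (2) is, up to a phase, an element $|a_\theta\rangle$ of a product basis. This basis uses $X$ on qubit $i$ if $\theta_i=0$, and $Y$ otherwise. If $S$ is the set of photons that arrive, the client's strategy is described by operators $E_a^{\theta,S}\ge0$ on $S$, with $\sum_aE_a^{\theta,S}\le1$. Therefore
$$
s=\mathbb E_{\theta,S}\langle\Psi|\Pi_{\theta,S}|\Psi\rangle,\qquad
\Pi_{\theta,S}=\sum_a|a_\theta\rangle\langle a_\theta|\otimes E_a^{\theta,S},
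$$
where $0\le\Pi_{\theta,S}\le1$. We claim that, if the parameter vectors $\theta$ and $\phi$ differ in $d$ positions,
$$
\big\|\Pi_{\theta,S}^{1/2}\Pi_{\phi,T}^{1/2}\big\|\le2^{|S\cap T|-d/2}.\tag{D1}
$$

First let $S$ and $T$ be disjoint, so that $E_a=E_a^{\theta,S}$ commutes with $E'_b=E_b^{\phi,T}$. For unit vectors $\psi,\psi'$, write $\psi_a=\langle a_\theta|\psi\rangle$ and $\psi'_b=\langle b_\phi|\psi'\rangle$. Then
$$
\langle\psi|\Pi_{\theta,S}^{1/2}\Pi_{\phi,T}^{1/2}|\psi'\rangle
=\sum_{a,b}\langle a_\theta|b_\phi\rangle\,
\big\langle\sqrt{E'_b}\,\psi_a,\sqrt{E_a}\,\psi'_b\big\rangle .
$$
We have $|\langle a_\theta|b_\phi\rangle|\le2^{-d/2}$. Both $\sum_{a,b}\|\sqrt{E'_b}\psi_a\|^2$ and $\sum_{a,b}\|\sqrt{E_a}\psi'_b\|^2$ are at most $1$. The Cauchy–Schwarz inequality now gives (D1).

In general, let $\tilde E_a$ be the average of $E_a$ under conjugation by all Pauli operators on $S\cap T$. These operators form a strategy on $S\setminus T$, and $E_a\le4^{|S\cap T|}\tilde E_a$. Since $\|A^{1/2}B^{1/2}\|^2=\|B^{1/2}AB^{1/2}\|$ is monotone in $A$, the disjoint case implies (D1).

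Define $\xi(S)=\mathbb E_\theta\Pi_{\theta,S}|\Psi\rangle$. For independent uniform $\theta$ and $\phi$, we have $\mathbb E\,2^{-d/2}=[(1+2^{-1/2})/2]^N=\kappa^N$. Using $0\le\Pi_{\theta,S}\le1$, we obtain
$$
|\langle\xi(S),\xi(T)\rangle|\le2^{|S\cap T|}\kappa^N,\qquad
s^2\le\|\mathbb E_S\,\xi(S)\|^2,\qquad
\mathbb E_S\|\xi(S)\|^2\le s.\tag{D2}
$$
The first two inequalities prove part 1.

### 2. Correlated loss patterns

Now let $1/2\le p<1$. Expand $\xi(S)=\sum_R\hat\xi_R\chi_R(S)$ in the orthonormal functions
$$
\chi_R(S)=\prod_{j\in R}\frac{\mathbf 1[j\in S]-\eta}{\sqrt{\eta p}},
$$
and define the polynomial
$$
G(z)=\sum_R\|\hat\xi_R\|^2z^{|R|}.
$$
By (D2), $G(0)\ge s^2$, and $|G(z)|\le G(1)\le s\le1$ on the closed unit disk.

For $0\le x\le\eta^2$, draw a pair $(S,T)$ as follows. Independently, each photon lies in both sets with probability $x$, and in each set alone with probability $\eta-x$. This is possible because $\eta\le1/2$. Then
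$$
\mathbb E\,\chi_R(S)\chi_{R'}(T)=\delta_{RR'}\left(\frac{x-\eta^2}{\eta p}\right)^{|R|},
\qquad \mathbb E\,2^{|S\cap T|}=(1+x)^n .
$$
Averaging the first inequality in (D2) gives
$$
\left|G\!\left(\frac{x-\eta^2}{\eta p}\right)\right|\le(1+x)^n\kappa^N.\tag{D3}
$$

For $p=1/2$ and $x=0$, this reads $|G(-1)|\le\kappa^N$. The coefficients of $G$ are nonnegative, so
$$
2s^2\le2G(0)\le G(1)+G(-1)\le s+\kappa^N .
$$
If $s>1/2$, dividing by $2s$ gives $s\le1/2+\kappa^N$. This proves part 2.

### 3. Analytic continuation

For $p>1/2$, put
$$
\lambda=\frac{\eta}{p}<1,\qquad h=\frac{\lambda N}{4n},\qquad I=[-\lambda,-\lambda+h].
$$
The interval $I$ corresponds to $0\le x\le\eta^2N/(4n)$ in (D3). In this range $nx\le N/16$. Since $\ln\kappa<-0.158$, we have $|G|\le e^{-N/11}$ on $I$.

On the closed unit disk, consider
$$
u(z)=\frac1h\int_I\ln\left|\frac{1-tz}{z-t}\right|dt .
$$
This function is continuous, is harmonic off $I$, and vanishes on the unit circle. It satisfies $u(0)\ge\ln(1/\lambda)$. The mean of $-\ln|z-t|$ over $I$ is largest when $z$ is the midpoint, where it equals $1+\ln(2/h)$. Together with $|1-tz|\le2$, this gives $u\le\ln(4e/h)$.

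It follows that
$$
\ln|G(z)|+\frac N{11}\,\frac{u(z)}{\ln(4e/h)}
$$
is at most $0$ on $I$ and on the unit circle, and is subharmonic in the region between them. By the maximum principle, it is at most $0$ at $z=0$. Hence
$$
2\ln s\le\ln G(0)\le-\frac{N\ln(1/\lambda)}{11\ln\!\big(16en/(\lambda N)\big)} .
$$
Since $16e<44$, this proves Eq. (4). ∎

### 4. Tightness

The logarithm of $n$ in Eq. (4) cannot be removed. Entangle $m$ register qubits with $2^m$ photons in the state $2^{-m/2}\sum_j|j\rangle|e_j\rangle$, where the string $e_j$ has a single $1$ at position $j$. The client projects the received photons onto the strings with a single $1$, identifies $|e_j\rangle$ with $|j\rangle$, and measures in the complex conjugate of the basis $\{|a_\theta\rangle\}$.

Since $|\langle j|a_\theta\rangle|^2=2^{-m}$, this succeeds with probability $(|S|/2^m)^2$, whose mean is at least $\eta^2$. Using $N/m$ such blocks gives $n=2^mN/m$ and $s\ge\eta^{2N/m}$. This matches Eq. (4) up to a constant factor in the exponent.

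## Appendix E: A client with two measurement bases

Suppose that the client measures photons only in $X$ or $Z$, and that the angles are multiples of $2\pi/2^q$.

**Below the threshold.** For $p<1/2$, this client can still delegate the computation. For each rotation, the server offers $q-1$ switches with public angles $\varphi_j=2\pi2^{j-q}$, for $j=0,\dots,q-2$. Before switch $j$, the residual is a multiple of $\varphi_j$, and the client turns the switch on exactly when this multiple is odd. Either sign of the rotation then leaves a multiple of $2\varphi_j$. The final residual is therefore $0$ modulo $\pi$. Lemma 1 with $\varepsilon=\delta/(qL)$ gives an exact protocol with $N+4$ qubits and $qL\,\mathrm{polylog}(qL/\delta)$ photons.

**At and above the threshold.** Let $p\ge1/2$. Suppose that, for every polynomial-size ansatz with angles in $(\pi/4)\mathbb Z$, some feedback-free protocol lets this client estimate a given Pauli expectation value within $1/4$ with probability at least $2/3$. Suppose also that the communication and the client's running time are polynomial. We show that $\mathrm{BQP}\subseteq\mathrm{P/poly}$, by combining the basis-guessing model for inefficient detectors [25] with an advice argument of the kind used in Ref. [26].

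Measure each photon in advance in a uniformly random basis, $X$ or $Z$, and record the basis and the result. A classical machine can now simulate the client from this record and the server's classical messages. When the client's chosen basis matches the record, the machine supplies the result with probability $2\eta\le1$. In all other cases it reports a loss. This reproduces the client's view exactly, even for adaptive choices, and the record does not depend on $\vec\theta$.

For a language in BQP, take the ansatz that loads the input $y$ with rotations $R_X(\pi y_i)$ and then runs a Clifford$+T$ circuit for the language. The sign of the estimate for the output qubit decides the input with probability at least $2/3$. A majority vote over $O(|y|)$ independent records and coin strings has error below $2^{-|y|}$. By a union bound, one fixed choice of records and coins works for all inputs of that length. This choice is polynomial-size classical advice. ∎
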